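# Minimax rates and the limits of adaptation in extreme value regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax risk for the conditional tail index and for conditional quantiles beyond the sample range. The results cover every Hölder smoothness in finite dimension, and Lipschitz models on arbitrary metric spaces with arbitrary designs. When the scale is at least as smooth as the index, the usual bias–variance rate is not optimal: an estimator that runs Weissman's extrapolation backwards beats it by a power of log n. We also characterize the rates that one estimator can attain on finitely many classes at once. Joint adaptation to the smoothness and the second-order parameter is impossible in general, with a polynomial loss. It becomes possible when the excess probabilities are as smooth as the index.

## 1. The problem and previous results

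We observe n independent copies of (X,Y), with Y>0 and

$$P(Y>y\mid X=x)=e^{b(x)}y^{-\alpha(x)}\bigl(1+O(y^{-\rho\alpha(x)})\bigr).$$

How well can α(x) and the extreme conditional quantiles be estimated? Can the bandwidth and the threshold both be chosen from the data without loss?

**Without covariates** the theory is settled. The optimal rate is $n^{-\rho/(2\rho+1)}$ (Hall and Welsh [11]; see also [7, 16]). Adapting to ρ costs a power of log log n (Carpentier and Kim [3]; Boucheron and Thomas [1]).

**With covariates** the known results concern particular estimators. For an s-Hölder index in dimension d, put

$$\kappa=\kappa(s,\rho)=\frac1{2+d/s+1/\rho}.$$

- Gardes and Girard [8] prove asymptotic normality for Lipschitz models on semi-metric spaces. In dimension d, with a second-order term of exact order ρ, their conditions allow only rates slower than $(\log^d n/n)^{\kappa(1,\rho)}$.
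- Further limit theorems and uniform rates are in [5, 9, 10] and, most recently, [14].
- For single-index models, Yoshida [19] bounds the mean squared error by $(np)^{-2s/(2s+1)}+p^{2\rho}$, where p is the exceedance fraction. Balancing the terms gives the rate $n^{-\kappa}$ with d=1.

Thus $n^{-\kappa}$ is the existing benchmark. I know of no minimax lower bound involving both s and ρ, and no result on optimal joint adaptation. This paper supplies both.

The starting point is the idea of [8]: estimate the conditional survival function locally, in relative error, at intermediate levels, and then extrapolate. We also extrapolate *down* to y=1. This cancels the smoothing bias caused by the variation of α.

## 2. Model and results

Let μ be the law of X. Fix a point $x_0$, and let $\varphi(u)=\mu(B(x_0,u))$, with closed balls. We treat two settings.

- **(E)** The space is $[0,1]^d$ with the sup distance, and μ has a density with values in $[1/M,M]$. The norm $\|\cdot\|_s$ is the usual Hölder norm with $\lceil s\rceil-1$ derivatives. All $s,v,\rho>0$ are allowed.
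- **(M)** The space is any pseudometric space and μ is any Borel probability. The norm $\|f\|_s$ is the least A with $|f|\le A$ and $|f(x)-f(x')|\le A\operatorname{dist}(x,x')^s$. We allow $s,v\in(0,1]$ with $v<2s$, and all ρ>0.

In both settings $\|f\|_{s'}\le C\|f\|_s$ for $s'\le s$.

Fix M≥2. Write $T=\log Y$ and $g(t,x)=\log P(T>t\mid X=x)$. For $\lambda=(s,v,\rho)$, the class $\mathcal P(\lambda)$ consists of the conditional laws satisfying, for all x and t≥0,

$$g(t,x)=b(x)-t\alpha(x)+r(t,x),\quad |r(t,x)|\le Me^{-\rho\alpha(x)t},\quad \alpha\ge\tfrac1M,\quad\|\alpha\|_s\le M, \tag{1}$$

together with $\|b\|_v\le M$. The case v=s arises when scale and shape are equally smooth.

For z≥2 and a real parameter θ, define the minimax risk at confidence $1-e^{-z}$:

$$\mathcal R_{n,z}(\theta;\mathcal P)=\inf\Bigl\{a:\ \exists\hat\theta,\ \sup_{P\in\mathcal P}P(|\hat\theta-\theta|>a)\le e^{-z}\Bigr\}.$$

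For $0<\delta<1/e$, set

$$L=\log(1/\delta),\qquad\Delta=L\delta,\qquad h=\delta^{1/s},\qquad H=\max(h,\Delta^{1/v}),$$

$$\mathcal I(\delta)=\min\bigl\{\varphi(H)\,\delta^{2+1/\rho},\ \varphi(h)\,\Delta^{2+1/\rho}\bigr\}.$$

The function $\mathcal I$ is nondecreasing. Define

$$\delta_n=\delta_n(\lambda)=\inf\{\delta:n\mathcal I(\delta)\ge z\}.$$

If v<s, let $\epsilon_n=\inf\{\epsilon:n\varphi(\epsilon^{1/v})\epsilon^{2+1/\rho}\ge z\}$. Otherwise let $\epsilon_n=0$. Finally, let $q(\beta|x)=\inf\{y:P(Y>y\mid X=x)\le\beta\}$.

**Theorem 1 (exact rates).** There is $\delta_0>0$ such that, whenever $\delta_n\le\delta_0$,

$$\mathcal R_{n,z}(\alpha(x_0);\mathcal P(\lambda))\asymp\delta_n.$$

If also $\epsilon_n\le\delta_0$, then for every $0<\beta\le1/n$,

$$\mathcal R_{n,z}(\log q(\beta|x_0);\mathcal P(\lambda))\asymp\delta_n\log(1/\beta)+\epsilon_n.$$

All constants depend only on M, λ and, in (E), d.

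In (E) we have $\varphi(u)\asymp u^d$. For fixed z, solving for $\delta_n$ gives:

| Smoothness of the scale | Minimax rate for $\alpha(x_0)$ |
|---|---|
| v<s | $n^{-\kappa}$ |
| v=s | $n^{-\kappa}(\log n)^{-\kappa\min(d/s,\ 2+1/\rho)}$ |
| v>s | $n^{-\kappa}(\log n)^{-\kappa(2+1/\rho)}$ |

No estimator that merely pools the responses in one fixed window can beat $n^{-\kappa}$; see the end of Section 5.

For functional covariates with $-\log\varphi(u)\asymp u^{-a}$, the rate is $(\log n)^{-s/a}$, whatever ρ is. Brownian motion in the sup norm, at $x_0=0$, has a=2.

Next, write $\lambda\wedge\lambda'$ for the coordinatewise minimum. Given a finite set Λ of allowed triples, call positive rates $a_n(\lambda)$ *simultaneously attainable* if a single estimator satisfies

$$\sup_{P\in\mathcal P(\lambda)}P\bigl(|\hat\alpha-\alpha(x_0)|>Ca_n(\lambda)\bigr)\le e^{-z}$$

for some C, all λ∈Λ and all large n.

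**Theorem 2 (all adaptive rates).** Suppose $\delta_n(\lambda\wedge\lambda')\to0$ for all λ,λ′∈Λ. Then the rates $a_n$ are simultaneously attainable if and only if

$$\max\{a_n(\lambda),a_n(\lambda')\}\gtrsim\delta_n(\lambda\wedge\lambda')\qquad\text{for all }\lambda,\lambda'\in\Lambda. \tag{2}$$

Adaptation is therefore free when Λ is totally ordered. But in (E), if s<s′ and ρ>ρ′, every estimator loses a power of n on one of the two classes.

For example, let d=1 and ignore logarithms. The classes with (s,ρ)=(1,2) and (2,1) each have minimax rate $n^{-2/7}$. No estimator does better than $n^{-1/4}$ on both. This applies to every rule for choosing a bandwidth and a threshold.

The obstruction disappears under one more assumption. Define the excess probabilities

$$\pi_t(x)=P(T>t+1\mid T>t,\,X=x).$$

Let $\mathcal G(s,\rho)$ consist of the laws satisfying (1), $|b|\le M$, and $\|\pi_t\|_s\le M$ for all integers t≥M. For s=1, the last condition follows, for large enough M, from assumptions (A.1)–(A.2) of [8].

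**Theorem 3 (joint adaptation).** Work in (E).

(a) For $2\le z\le cn$, we have $\mathcal R_{n,z}(\alpha(x_0);\mathcal G(s,\rho))\asymp(z/n)^{\kappa(s,\rho)}$.

(b) Let $\Gamma\subset(0,\infty)^2$ be a compact rectangle. There is one estimator, depending only on Γ, M and d, such that for large n and all (s,ρ)∈Γ,

$$\sup_{P\in\mathcal G(s,\rho)}P\Bigl(\|\hat\alpha-\alpha\|_\infty>C(\log n/n)^{\kappa(s,\rho)}\Bigr)\le1/n.$$

By (a) with z=log n, the rate in (b) is optimal at this confidence level, even at a single point with s and ρ known. The estimator in (b) is not claimed to be computationally efficient.

## 3. Local estimates

Constants c and C may change from line to line. An event is *likely* if, for any prescribed K, its probability is at least $1-e^{-Kz}$ once the constants are chosen in terms of K. Since z≥2, the intersection of boundedly many likely events is likely. Estimators are set to 1 wherever their definition fails.

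Let $W=B(x_0,u)$, with u≤1/2. In (E), let U(x) be the vector of monomials in $(x-x_0)/u$ of degree at most $\lceil s\vee v\rceil-1$, with first entry 1. In (M), let U=1.

**Design fact.** Let $\mathcal A\subset\{X\in W\}$ be an event for (X,Y) such that the law of X given $\mathcal A$ is at least $c\mu(\cdot|W)$. Except with probability $Ce^{-cnP(\mathcal A)}$:

- the number of observations in $\mathcal A$ is within a factor 2 of $nP(\mathcal A)$;
- the average of $UU^\top$ over these observations has smallest eigenvalue at least a positive constant.

The first claim is Chernoff's bound. The second is trivial in (M). In (E), the rescaled covariate has a density bounded below on a unit cube, so the population matrix is uniformly positive definite. Hoeffding's inequality, applied to each entry, then gives the claim. The same argument applies when W is a dyadic cube.

We use three statistics. Write ⟨·⟩ for the average over the observations with $X_i\in W$.

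1. $\hat t(u,p)$ is the least integer t≥0 with $\langle1\{T>t\}\rangle\le p$. This is the rounded logarithm of the local quantile estimator of [8], with a uniform kernel and no smoothing in y.
2. $\hat\pi_u(t)$ is the least squares intercept of $1\{T_i>t+1\}$ on $U(X_i)$, using the observations with $X_i\in W$ and $T_i>t$.
3. $\hat g_u(t)$ is the first coordinate of the maximizer of
$$\theta\mapsto\bigl\langle1\{T>t\}\,\theta^\top U-e^{\theta^\top U}\bigr\rangle.$$
This is a local likelihood fit [15]. For U=1, it is the logarithm of the kernel survival estimator.

Put

$$\sigma=\sqrt{\frac z{n\varphi(u)p}},\qquad\omega=u^{s\wedge1}\log(1/p)+u^{v\wedge1}.$$

Say that t *matches* p if $|t-\log(1/p)/\alpha(x_0)|\le C_1$, where $C_1$ is a large fixed constant.

**Lemma 4.** Let $P\in\mathcal P(\lambda)$, and let p, σ and ω be below a sufficiently small constant. The following statements are likely, simultaneously for all integers t matching p.

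(a) Both $\hat t(u,p)$ and $\hat t(u,p)+1$ match p.

(b) $|\hat\pi_u(t)-e^{-\alpha(x_0)}|\le C(\sigma+p^\rho+u^s)$.

(c) There is a random linear functional S, **not depending on t**, such that $|Sb-b(x_0)|\le Cu^v$, $|S\alpha-\alpha(x_0)|\le Cu^s$, and

$$|\hat g_u(t)-Sb+tS\alpha|\le C\bigl(\sigma+p^\rho+\omega(tu^s+u^v)\bigr). \tag{3}$$

In particular,

$$|\hat g_u(t)-b(x_0)+t\alpha(x_0)|\le C(\sigma+p^\rho+tu^s+u^v). \tag{4}$$

Parts (a) and (b) use only the boundedness of b, not its smoothness.

*Proof.* For $t\le C\log(1/p)$, the oscillation of tα on W is O(ω). Hence, on W,

$$e^{g(t,x)}\asymp e^{-t\alpha(x_0)},\qquad|r(t,x)|\le Ce^{-\rho t\alpha(x_0)}. \tag{5}$$

Only boundedly many integers match p, so it suffices to treat each separately. By (5), the design fact applies to $\{X\in W\}$ and to $\{X\in W,T>t\}$. Its conclusions are likely because $n\varphi(u)p=z/\sigma^2$.

(a) By (5), there are integers $t_-<t_+$ within a constant of $\log(1/p)/\alpha(x_0)$ such that

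$$P(T>t_-\mid X\in W)\ge5p,\qquad P(T>t_+\mid X\in W)\le p/5.$$

The empirical fractions are within a factor 4 of these probabilities. Thus $t_-<\hat t\le t_+$.

(b) Condition on which observations are exceedances in W, and on their covariates. Their number N is at least $cn\varphi(u)p$. The responses are independent Bernoulli variables with means

$$\pi_t(X_i)=e^{-\alpha(X_i)}+O(p^\rho).$$

The least squares weights are O(1/N) and reproduce polynomials. Since $\|e^{-\alpha}\|_s\le C$, the bias is $O(u^s+p^\rho)$. Hoeffding's inequality bounds the stochastic error by Cσ.

(c) Let $G=\langle UU^\top\rangle$, and let Sf be the first coordinate of $G^{-1}\langle Uf\rangle$. Then $|Sf|\le C\sup_W|f|$, and $Sf=f(x_0)$ for f in the span of U. Taylor's formula gives the bounds on Sb and Sα.

Let $m=\theta_*^\top U$ be the Taylor polynomial of b minus t times that of α. Put $R=g(t,\cdot)-m$ and $\eta=tu^s+u^v+p^\rho$. On W,

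$$|R|\le C\eta,\qquad|m-m(x_0)|\le C\omega,\qquad e^{m(x_0)}\asymp p.$$

The gradient of the objective at $\theta_*+\zeta$, divided by $e^{m(x_0)}$, is

$$\Psi(\zeta)=\xi+\bigl\langle Ue^{m-m(x_0)}(e^R-e^{\zeta^\top U})\bigr\rangle,\qquad \xi=e^{-m(x_0)}\bigl\langle U(1\{T>t\}-e^{g})\bigr\rangle.$$

Given the covariates, Bernstein's inequality shows that $|\xi|\le C\sigma$ is likely. For |ζ|≤1, expanding the exponentials gives

$$\Psi(\zeta)=\xi+\langle UR\rangle-G\zeta+O\bigl((\eta+|\zeta|)(\omega+\eta+|\zeta|)\bigr).$$

Take a large constant $C_2$. Since ω, η and σ are small, $\zeta^\top\Psi(\zeta)<0$ on the sphere $|\zeta|=C_2(\eta+\sigma)$. The objective is strictly concave, so its maximizer exists and lies inside this sphere. Solving $\Psi(\hat\zeta)=0$ gives

$$\hat\zeta=G^{-1}\langle UR\rangle+O\bigl(\sigma+\eta(\omega+\eta)\bigr).$$

Finally, $m(x_0)+SR=Sg(t,\cdot)=Sb-tS\alpha+O(p^\rho)$, and $tu^s+u^v\le C\omega$. This proves (3). ∎

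## 4. Upper bounds in Theorem 1

Take $\delta=2\delta_n$, so that $n\mathcal I(\delta)\ge z$. Every pair (u,p) used below satisfies the hypotheses of Lemma 4 when $\delta_0$ is small. We work on the resulting likely events.

**Case v<s.** Here H=h for small δ. Take u=h and $p=\delta^{1/\rho}$, so σ≤δ. By Lemma 4(a) and (b),

$$\hat\alpha=-\log\hat\pi_h\bigl(\hat t(h,p)\bigr)$$

has error at most Cδ.

**Case v≥s.** We may assume $v<s+(s\wedge1)$. In (M) this is a hypothesis. In (E), for every v>s the second term of $\mathcal I$ is the smaller one for small δ. So we may lower v into $(s,s+(s\wedge1))$, enlarging M if necessary, without changing $\mathcal I$.

Now $H=\Delta^{1/v}$. Put

$$t_1=\hat t(H,\delta^{1/\rho}),\qquad t_2=\hat t(h,\Delta^{1/\rho}).$$

Both are of order L. Define

$$\hat b=(t_1+1)\,\hat g_H(t_1)-t_1\,\hat g_H(t_1+1),\qquad \hat\alpha=\frac{\hat b-\hat g_h(t_2)}{t_2}. \tag{6}$$

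The first formula extrapolates the log survival function in the wide window back to t=0.

In the wide window, σ≤δ and $p^\rho=\delta$. The nonlinear term in (3) is at most

$$CL^2H^{s+(s\wedge1)}=CL^2\Delta^{(s+(s\wedge1))/v}\le C\delta,$$

because the last exponent exceeds 1. Therefore

$$\hat g_H(t)=Sb-tS\alpha+O(\delta)\qquad\text{for }t=t_1,\ t_1+1.$$

In (6) the term Sα cancels exactly. Hence

$$|\hat b-b(x_0)|\le C(L\delta+H^v)\le C\Delta.$$

In the narrow window, each of σ, $p^\rho$, $t_2h^s$ and $h^v$ is O(Δ). By (4),

$$\hat g_h(t_2)=b(x_0)-t_2\alpha(x_0)+O(\Delta).$$

It follows that $|\hat\alpha-\alpha(x_0)|\le C\Delta/t_2\le C\delta$.

**Quantiles.** Put $\ell=\log(1/\beta)\ge\log n$. Since φ≤1,

$$\delta_n\ge n^{-1/(2+1/\rho)},\qquad\text{and likewise for }\epsilon_n\text{ if }v<s. \tag{7}$$

Thus L≤ℓ and $\beta^\rho\le\delta$. Evaluating (1) at $t=(b(x_0)+\ell)/\alpha(x_0)\pm C\beta^\rho$ shows that

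$$\log q(\beta|x_0)=\frac{b(x_0)+\ell}{\alpha(x_0)}+O(\beta^\rho).$$

The Weissman-type estimator [18] $(\hat b+\ell)/\hat\alpha$ therefore has error at most $C(\ell\delta+|\hat b-b(x_0)|)$. For v≥s this is O(ℓδ).

For v<s, take $\epsilon=2\epsilon_n$, $u=\epsilon^{1/v}$ and $t_3=\hat t(u,\epsilon^{1/\rho})$. Define

$$\hat b=\hat g_u(t_3)+t_3\hat\alpha.$$

Here σ≤ε, $t_3u^s\le C\epsilon$, and $t_3\le C\ell$ by (7). So (4) gives $|\hat b-b(x_0)|\le C(\epsilon+\ell\delta)$, as required. ∎

## 5. Lower bounds

As in [11], we use two laws that agree below a threshold. Their difference splits into an index part, a scale part and a remainder. Each part can be assigned to either law, which also gives a lower bound between different classes.

**Lemma 5.** Let $(s,v,\rho)=\lambda\wedge\lambda'$, and compute $\mathcal I$ with this triple. There is $c_0>0$ such that, if δ is small and $n\mathcal I(\delta)\le z$, there are $P\in\mathcal P(\lambda)$ and $P'\in\mathcal P(\lambda')$ with

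$$|\alpha_P(x_0)-\alpha_{P'}(x_0)|=c_0\delta,\qquad n\,\mathrm{KL}(P,P')\le z/10.$$

*Proof.* Choose a bump $0\le\psi_u\le1$ supported in $B(x_0,u)$, with $\psi_u(x_0)=1$ and $\|\psi_u\|_a\le Cu^{-a}$ for a=s,v. In (E), rescale a smooth bump. In (M), take $(1-\operatorname{dist}(x,x_0)/u)_+$.

Let $\chi(t)=\min(t_+,1)$. We use the following constructions. Row III is needed only for quantiles, with a small ε>0.

| | A | u | η | w(t) | $w_1$ | $w_0$ |
|---|---|---|---|---|---|---|
| I | δ | H | δ | $(t-\tau)_+$ | 1 | −τ |
| II | δ | h | Δ | $t\chi(t-\tau)$ | 1 | 0 |
| III | ε | $\epsilon^{1/v}$ | ε | $\chi(t-\tau)$ | 0 | 1 |

In each row, put

$$\tau=\rho^{-1}\log(1/\eta),\qquad f=c_0A\psi_u,\qquad\tilde w(t)=w(t)-w_1t-w_0.$$

Then

$$w=0\text{ on }[0,\tau],\qquad A|w'|\le C\eta,\qquad A|\tilde w(t)|\le Ce^{-\rho t}1\{t\le\tau+1\}. \tag{8}$$

In row I, the last bound follows from $\delta(\tau-t)_+\le\rho^{-1}\delta e^{\rho(\tau-t)}=\rho^{-1}e^{-\rho t}$. In row II, both bounds follow from $\delta(\tau+2)\le C\Delta=Ce^{-\rho\tau}$. Row III is immediate.

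Since H≥h and $H^v\ge\Delta$, we also have

$$\|w_1f\|_s\le Cc_0,\qquad\|w_0f\|_v\le Cc_0. \tag{9}$$

Define $D_1=-w_1tf$, $D_2=-w_0f$ and $D_3=-\tilde wf$. Let $J=\{j\in\{1,2,3\}:\lambda_j\le\lambda'_j\}$, and set

$$g=-1-t+\sum_{j\in J}D_j,\qquad g'=-1-t-\sum_{j\notin J}D_j.$$

Thus $g-g'=-f(x)w(t)$.

*Validity.* Each $D_j$ has t-derivative O(η), and is $O(\eta\log(1/\eta))$ on [0,τ+1]. For small η, both g and g′ are therefore negative at 0 and have slopes in [−2,−1/2]. They define laws P and P′, with the remaining mass placed at T=0.

*Class membership.* Each $D_j$ is assigned to a law whose j-th parameter equals that of $\lambda\wedge\lambda'$. So (9) gives the Hölder conditions for small $c_0$. Both indices are 1+O(η), so $e^{-\rho t}\le2e^{-\rho\alpha(x)t}$ for t≤τ+1. The remainder condition now follows from (8).

*Divergence.* The two conditional laws agree on {T≤τ}, and agree entirely for $x\notin B(x_0,u)$. For t>τ, their densities $k=|\partial_tg|e^g$ and $k'=|\partial_tg'|e^{g'}$ satisfy

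$$k\vee k'\le Ce^{-\tau}e^{-(t-\tau)/2},\qquad|\log(k/k')|\le Cc_0\eta(1+t-\tau).$$

The divergence is at most its symmetrized version, and $(k-k')\log(k/k')\le(k\vee k')\log^2(k/k')$. Integrating gives

$$\mathrm{KL}(P,P')\le Cc_0^2\,\varphi(u)\,\eta^{2+1/\rho}. \tag{10}$$

Choose row I or II according to which term attains the minimum in $\mathcal I(\delta)$, and take $c_0$ small. ∎

**Lower bounds in Theorem 1.** Any test between two laws at divergence K has an error probability of at least $e^{-K}/4$ under one of them [17, Theorem 2.2]. For z≥2 we have $e^{-z/10}/4>e^{-z}$. So for a pair with $n\,\mathrm{KL}\le z/10$, no estimator can have error below half the parameter separation, with probability $1-e^{-z}$, under both laws.

Lemma 5 with λ=λ′ and $\delta=\delta_n/2$ now gives the bound for the index.

For quantiles, use the same pair. If v<s, also use row III with $\epsilon=\epsilon_n/2$, for which (10) again gives $n\,\mathrm{KL}\le z/10$. Since λ=λ′, we have g′=−1−t, whose log quantile is ℓ−1. Since $|\partial_tg|\le2$, the two log quantiles differ by at least

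$$c_0A\,w(\ell-1)/2.$$

By (7), $\tau\le\ell/(1+2\rho)+C$, and ℓ is large when $\delta_0$ is small. Hence $w(\ell-1)\ge c\ell$ in rows I and II, and $w(\ell-1)=1$ in row III. The risk is at least $c\max(\ell\delta_n,\epsilon_n)$. This completes the proof of Theorem 1. ∎

**One pooled window is not enough.** Let μ be uniform on the cube and let $x_0$ be its centre. Suppose an estimator sees only the responses whose covariates lie in $B(x_0,u)$, for a deterministic u≤1/2. Put $\delta=(z/n)^\kappa$, assumed small.

If $u^s\ge\delta$, consider

$$g_\pm(t,x)=-1-t\bigl[1\pm c_0u^s\cos\bigl(\pi(x-x_0)_1/u\bigr)\bigr].$$

Both laws belong to $\mathcal P(\lambda)$. They give the pooled responses the same distribution, yet their indices at $x_0$ differ by at least $2c_0\delta$.

If $u^s<\delta$, use row I with the bump replaced by the constant 1. The divergence of the available data is at most $Cc_0^2nu^d\delta^{2+1/\rho}\le z/10$.

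In either case the risk is at least $c(z/n)^\kappa$. Such estimators are therefore suboptimal whenever v≥s.

## 6. Proof of Theorem 2

The argument follows the between-class viewpoint of Cai and Low [2] and the comparison principle of Lepski [13].

*Necessity.* Apply Lemma 5 with $\delta=\delta_n(\lambda\wedge\lambda')/2$. If $C\max\{a_n(\lambda),a_n(\lambda')\}<c_0\delta/2$, the estimator yields a test with both error probabilities at most $e^{-z}$. Section 5 shows that this is impossible.

*Sufficiency.* The triple $\lambda\wedge\lambda'$ is allowed, and its class, with M enlarged, contains both $\mathcal P(\lambda)$ and $\mathcal P(\lambda')$. Section 4 therefore gives an interval $J_{\lambda\lambda'}=J_{\lambda'\lambda}$, of length $C\delta_n(\lambda\wedge\lambda')$, which is likely to contain $\alpha(x_0)$ under either class.

Accept λ if $\bigcap_{\lambda'\in\Lambda}J_{\lambda\lambda'}$ is nonempty. Let $\hat\lambda$ minimize $a_n$ among the accepted triples, and let $\hat\alpha$ be the midpoint of its intersection.

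Suppose $P\in\mathcal P(\lambda)$. With probability at least $1-e^{-z}$, all the intervals $J_{\lambda\lambda'}$, λ′∈Λ, contain $\alpha(x_0)$. Then λ is accepted, so $a_n(\hat\lambda)\le a_n(\lambda)$. Both $\hat\alpha$ and $\alpha(x_0)$ lie in $J_{\lambda\hat\lambda}$. By (2),

$$|\hat\alpha-\alpha(x_0)|\le C\delta_n(\lambda\wedge\hat\lambda)\le Ca_n(\lambda).\qquad∎$$

## 7. Proof of Theorem 3

**Part (a).** Take v=s/2 in Sections 4 and 5, so that $\delta_n\asymp(z/n)^\kappa$. The upper bound in this case uses only the boundedness of b, so it holds on $\mathcal G(s,\rho)$.

For the lower bound, use row I with λ=λ′ and H=h. Each law has $\pi_t=\exp(-1-c_tf)$ for numbers $c_t\in[0,1]$. Both thus belong to $\mathcal G(s,\rho)$ when $c_0$ is small.

**Part (b).** We use multiscale residual constraints, as in [6], and a comparison through mixed tuning parameters, as in [12].

*The estimator.* Write $\Gamma=[s_-,s_+]\times[\rho_-,\rho_+]$. Take a grid of mesh 1/log n starting at $(s_-,\rho_-)$. Rounding (s,ρ) down changes $(\log n/n)^\kappa$ by a bounded factor. It preserves class membership after M is enlarged by a fixed factor. We may therefore assume that the true parameter lies on the grid.

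Consider all pairs (Q,t), where Q is a dyadic cube of volume |Q|≥1/n and t is an integer in $[M,\log^2n]$. For large n there are at most n² pairs. Let $U_Q$ be the vector of monomials of degree at most $\lceil s_+\rceil$, in coordinates that rescale Q to $[0,1]^d$. Let N(Q,t) count the observations with $X_i\in Q$ and $T_i>t$.

Say that a conditional law P′ *fits* if, for every pair,

$$\Bigl|\sum_{i:\,X_i\in Q,\ T_i>t}U_Q(X_i)\bigl(1\{T_i>t+1\}-\pi'_t(X_i)\bigr)\Bigr|_\infty\le3\sqrt{N(Q,t)\log n}. \tag{11}$$

In each grid class, fix a countable list of laws that is dense for the uniform distance between the finitely many functions $\pi_t$ involved. Such a list exists because $C([0,1]^d)$ is separable.

Among the lists containing a fitting law, choose one with the largest κ. Let P′ be its first fitting law, and output its index function α′.

*A good event.* Call (Q,t) *rich* if

$$t\cdot\operatorname{side}(Q)^{s_-\wedge1}\le1,\qquad \nu(Q,t):=n|Q|\inf_Qe^{-t\alpha}\ge\log^2n.$$

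For large n, the following hold together with probability at least 1−1/n.

- The true law satisfies (11) with 2 in place of 3. Indeed, conditionally on the exceedances and their covariates, Hoeffding's inequality bounds the failure probability of each coordinate by $2n^{-8}$.
- Every rich pair has $N(Q,t)\ge c\nu(Q,t)$, and the Gram matrix of its exceedances has smallest eigenvalue at least c. This follows from the design fact and a union bound.

Work on this event. By density, the true class's list contains a fitting law. So the selected class has κ at least as large as the true class.

Let (Q,t) be rich, and let F be any polynomial in the span of $U_Q$. Subtract the inequalities (11) for P and P′, and invert the Gram matrix. This bounds the coefficients of F by a constant times $\sup_Q|\pi_t-\pi'_t-F|+\sqrt{\log n/\nu(Q,t)}$. Consequently,

$$\sup_Q|\pi_t-\pi'_t|\le C\Bigl(\inf_F\sup_Q|\pi_t-\pi'_t-F|+\sqrt{\frac{\log n}{\nu(Q,t)}}\Bigr). \tag{12}$$

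The rest of the proof is deterministic.

*Step 1: a crude bound.* Apply (12) to cubes of side of order $n^{-1/(4d)}$, with $t=\lfloor\log n/(4M)\rfloor$. These pairs are rich, with $\nu\ge c\sqrt n$. By (1), each law satisfies

$$|\pi_t-e^{-\alpha}|\le Ce^{-\rho\alpha t} \tag{13}$$

with its own α and ρ. Hence $\|\alpha-\alpha'\|_\infty\le n^{-c}$.

*Step 2: choice of scales.* Put $\delta=(\log n/n)^\kappa$, with the true κ. Label the two laws 1 and 2 so that their parameters $(s_j,\rho_j)$ satisfy $s_1\ge s_2$. Both have $\kappa(s_j,\rho_j)\ge\kappa$, so

$$n\delta^{2+d/s_j+1/\rho_j}\ge\log n. \tag{14}$$

Fix any point x. Let $h_j$ be the power of 2 in $[\delta^{1/s_j},2\delta^{1/s_j})$, so that $h_2\le h_1$. Put

$$t_j=\Bigl\lceil\frac{\log(1/\delta)}{\rho_j\alpha(x)}\Bigr\rceil,$$

and let $Q_1$ be the dyadic cube of side $h_1$ containing x.

By Step 1, both indices equal $\alpha(x)+O(n^{-c})$ on $Q_1$. So (13) gives

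$$\sup_{Q_1}|\pi_t^{(j)}-e^{-\alpha_j}|\le C\delta\qquad(t\ge t_j). \tag{15}$$

By (14), every dyadic $Q\subset Q_1$ of side $h_j$ forms a rich pair with $t_j$, and $\nu(Q,t_j)\ge c\delta^{-2}\log n$.

*Step 3: the small cubes.* Apply (12), with threshold $t_2$, to every subcube of $Q_1$ of side $h_2$. Both functions are $s_2$-Hölder, so

$$\sup_{Q_1}|\pi^{(1)}_{t_2}-\pi^{(2)}_{t_2}|\le C\delta. \tag{16}$$

If $t_2\ge t_1$, then (15) and (16) give $|\alpha_1(x)-\alpha_2(x)|\le C\delta$.

*Step 4: the large cube.* If $t_2<t_1$, then (15) and (16) give, on $Q_1$,

$$\pi^{(2)}_{t_1}=\pi^{(2)}_{t_2}+O(\delta)=\pi^{(1)}_{t_2}+O(\delta).$$

Thus $\pi^{(1)}_{t_1}-\pi^{(2)}_{t_1}$ is within Cδ of $\pi^{(1)}_{t_1}-\pi^{(1)}_{t_2}$. The latter function is $s_1$-Hölder by the definition of $\mathcal G$. It is therefore within Cδ of a polynomial on $Q_1$.

Applying (12) to $(Q_1,t_1)$ gives $|\pi^{(1)}_{t_1}-\pi^{(2)}_{t_1}|\le C\delta$ on $Q_1$. By (15), $|\alpha_1(x)-\alpha_2(x)|\le C\delta$.

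The point x was arbitrary, and all constants are uniform over Γ. ∎

## References

1. S. Boucheron, M. Thomas. Tail index estimation, concentration and adaptivity. arXiv:1503.05077.
2. T. Cai, M. Low. On adaptive estimation of linear functionals. *Ann. Statist.* 33 (2005).
3. A. Carpentier, A. Kim. Adaptive and minimax optimal estimation of the tail coefficient. arXiv:1309.2585.
4. P. Chigansky, M. Kleptsyna. Estimation of the Hurst parameter from continuous noisy data. arXiv:2205.11092. (A parametric analogue of the logarithmic gain in (6), when the scale is known.)
5. A. Daouia, L. Gardes, S. Girard. On kernel smoothing for extremal quantile regression. *Bernoulli* 19 (2013).
6. P. L. Davies, A. Kovac. Local extremes, runs, strings and multiresolution. *Ann. Statist.* 29 (2001).
7. H. Drees. Minimax risk bounds in extreme value theory. *Ann. Statist.* 29 (2001).
8. L. Gardes, S. Girard. Functional kernel estimators of large conditional quantiles. arXiv:1107.2261.
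9. Y. Goegebeur, A. Guillou, G. Stupfler. Uniform asymptotic properties of a nonparametric regression estimator of conditional tails. *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).
10. L. de Haan, C. Zhou. Trends in extreme value indices. *J. Amer. Statist. Assoc.* 116 (2021).
11. P. Hall, A. Welsh. Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* 12 (1984).
12. G. Kerkyacharian, O. Lepski, D. Picard. Nonlinear estimation in anisotropic multi-index denoising. *Probab. Theory Related Fields* 121 (2001).
13. O. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
14. S. Li, L. Peng. Time-varying tails: estimation, inference, and risk measurement. arXiv:2611.06005.
15. C. Loader. *Local Regression and Likelihood.* Springer, 1999.
16. S. Novak. Lower bounds to the accuracy of inference on heavy tails. arXiv:1403.3278.
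17. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
18. I. Weissman. Estimation of parameters and large quantiles based on the k largest observations. *J. Amer. Statist. Assoc.* 73 (1978).
19. T. Yoshida. Single-index models for extreme value index regression. arXiv:2203.05758.
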